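# Counting Modulo $n$ to Prove Session Types Complete for Lock-freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Glabbeek, Höfner and Horne showed that every network of their synchronous session calculus that is lock-free under justness has a global type with guarded projections. We give a short, self-contained proof, for the same calculus and type system, races included. The type is read off a finite tree, in which the next sender is selected using a counter modulo the number of locations. Every leaf closes a loop, and one fact about loops yields both typability and guardedness. We also prove the converse for race-free networks, without a transition relation on global types.

## I. Introduction

A global session type lists communications one after another, whereas the parties it describes run concurrently. Finding a type for a network therefore means scheduling it. Picture two customers, each placing orders forever with a different shop. A type that mentions only the first customer and shop describes a possible execution, yet fails to type the network. The schedule must serve both pairs, and it must repeat itself, since types are finite expressions.

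Van Glabbeek, Höfner and Horne [1] proved that a type can be found whenever the network is lock-free under the fairness assumption of *justness* [2]. Their algorithm records a history of states and communications, and consults it to decide who sends next and when a loop may be closed. Its correctness takes six claims, including two constructions of just paths and a separate analysis of deadlock, as well as a coinduction with two nested inductions. Pischke and Yoshida [3] obtain a related theorem by round-robin scheduling, for a calculus in which each choice involves a single partner.

We prove the completeness theorem of [1] as stated there. Three changes shorten the argument.

1. A counter modulo the number of locations determines who has priority. It advances at every step, whoever moves. Hence a loop may be closed at the first repetition, and the schedule needs no histories.
2. A state in which nobody can be scheduled counts as a loop of length zero. One claim about loops then covers deadlock, starvation and guardedness. Lock-freedom is used nowhere else.
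3. We project first and unfold afterwards. Global types are never unfolded, projection need not be commuted with substitution, and the coinduction contains no induction.

*Structure of the paper.* Section II recalls the calculus. Section III recalls the type system and proves completeness. Section IV treats the converse, which the main proof does not use. Section V compares with earlier work and attributes the ideas we borrow.

## II. The scope: a session calculus, justness and lock-freedom

The calculus and the notion of lock-freedom are those of [1].

### A. Threads, networks and transitions

*Threads* are given by

$$P ::= \mathsf{end} \;\mid\; \bigoplus_{i\in I} q_i!\lambda_i;P_i \;\mid\; \sum_{i\in I} q_i?\lambda_i;P_i \;\mid\; X \;\mid\; \mu X.P .$$

Index sets are finite, and that of an internal choice $\bigoplus$ is non-empty. A *network* $N$ assigns a closed thread $N(p)$ to each of finitely many *locations* $p$, and its threads mention only these locations. In other words, we take parallel compositions modulo structural congruence. The threads of the initial network have no subterms $\mu X.X$ or $\mu X.\mu Y.P$.

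In a *network state*, a location may also hold a *committed output* $\lceil q!\lambda\rceil;P$. There are three kinds of transition.

- *Unfolding:* $\mu X.P$ at $p$ becomes $P\{\mu X.P/X\}$.
- *Commitment:* $\bigoplus_{i\in I} q_i!\lambda_i;P_i$ at $p$ becomes $\lceil q_i!\lambda_i\rceil;P_i$, for any $i\in I$.
- *Communication* $p\to q{:}\lambda$: the output $\lceil q!\lambda\rceil;P$ at $p$ and an external choice at $q$ with a summand $p?\lambda;P'$ become $P$ and $P'$, respectively.

The first two are *$\tau$-transitions* and *involve* only $p$. The third involves $p$ and $q$. Other locations are unchanged.

### B. Justness and lock-freedom

**Definition 1.** A finite or infinite sequence of consecutive transitions is a *just path* if, whenever a transition $t$ is enabled in one of its states, some transition of the sequence from that state onwards shares a location with $t$.

Such a sequence is automatically maximal. A transition remains possible for as long as its locations do not move, which gives the following.

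**Fact 1.** A sequence of transitions with a just suffix is a just path.

**Definition 2.** $N$ is *lock-free under justness*, written $N\models\mathcal L(\mathrm J)$, if on every just path from $N$ each location reaches $\mathsf{end}$ or is involved in infinitely many transitions.

### C. Unfolding recursion

We use the usual view of a recursive expression as a finite graph (cf. [5]). By a subterm we always mean an occurrence. The *closure* $F^*$ of a subterm $F$ of a closed expression is defined by induction on its depth: replace each free variable of $F$ by $B^*$, where $B$ is the enclosing recursion that binds it. The next fact is immediate.

**Fact 2.** Closure commutes with all constructors other than $\mu$. A variable has the same closure as its binder. The closure $(\mu X.F)^*$ is a recursion that unfolds to $F^*$.

So every thread that a location ever holds is the closure of a subterm of its initial thread, and only finitely many networks are reachable. Moreover, unfolding such a thread $(\mu X.F)^*$ gives another recursion only if $F$ is a variable bound further out. Repeated unfolding of a reachable thread $P$ therefore ends in a thread $P{\downarrow}$ that is not a recursion.

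A network is *unfolded* if none of its threads is a recursion. We write $N{\downarrow}$ for the result of applying $\downarrow$ at every location.

## III. Session types and completeness

### A. Global types, projections and guarded judgements

We recall the type system of [1]. *Global types* are given by

$$G ::= \mathsf{end} \;\mid\; \boxplus_{i\in I}\; p\to q_i{:}\lambda_i;G_i \;\mid\; X \;\mid\; \mu X.G ,$$

with $I$ finite and non-empty, $p\ne q_i$, and no subterms $\mu X.X$ or $\mu X.\mu Y.G$. The set $\mathrm{pt}(G)$ consists of the senders and receivers occurring in $G$.

The *projection* on $r$ leaves $\mathsf{end}$ and variables unchanged, and satisfies

$$(\mu X.G){\upharpoonright}r=\begin{cases}\mathsf{end} & \text{if } \mu X.G \text{ is closed and } r\notin \mathrm{pt}(G),\\ \mu X.(G{\upharpoonright}r)&\text{otherwise,}\end{cases}$$

$$\big(\boxplus_{i\in I}\; p\to q_i{:}\lambda_i;G_i\big){\upharpoonright}r=\begin{cases}\bigoplus_{i\in I} q_i!\lambda_i;(G_i{\upharpoonright}r)&\text{if } r=p,\\ \sqcap_{i\in I}\,R_i&\text{otherwise.}\end{cases}$$

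Here $R_i$ is $p?\lambda_i;(G_i{\upharpoonright}r)$ if $r=q_i$, and $G_i{\upharpoonright}r$ otherwise. The *merge* $\sqcap$ is a syntactic constructor. A projection is *guarded* if an input or output prefix lies between each occurrence of a variable and its binder.

Threads are related to projections by the following rules.

$$\frac{P\{\mu X.P/X\}\vdash Q}{\mu X.P\vdash Q}\,(\mu\mathrm L)\qquad \frac{P\vdash Q\{\mu X.Q/X\}}{P\vdash \mu X.Q}\,(\mu\mathrm R)\qquad \frac{}{\mathsf{end}\vdash\mathsf{end}}\,(\mathrm{end})$$

$$\frac{k\in I\qquad P_k\vdash Q}{\sum_{i\in I}p_i?\lambda_i;P_i\vdash p_k?\lambda_k;Q}\,(\mathrm{in})\qquad \frac{P\vdash Q_i\ \text{ for all } i\in I}{P\vdash \sqcap_{i\in I}\,Q_i}\,(\mathrm{merge})$$

$$\frac{I\subseteq J\qquad P_i\vdash Q_i\ \text{ for all } i\in I}{\bigoplus_{i\in I}q_i!\lambda_i;P_i\vdash\bigoplus_{i\in J}q_i!\lambda_i;Q_i}\,(\mathrm{out})$$

The rules are read coinductively, so derivations may be infinite. In particular, all judgements in a set $\mathcal R$ hold if each follows from members of $\mathcal R$ by a finite derivation that applies at least one rule.

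**Definition 3.** $N$ is *guardedly well-typed* by $G$ if $G$ is closed, $\mathrm{pt}(G)$ contains only locations of $N$, all projections of $G$ are guarded, and $N(r)\vdash G{\upharpoonright}r$ for every location $r$.

### B. Synthesising a global type

**Theorem 1** (completeness [1]). *If $N\models\mathcal L(\mathrm J)$, then $N$ is guardedly well-typed by some global type.*

The empty network has type $\mathsf{end}$, so let the locations be $0,\dots,n-1$ with $n\geq1$.

As in [1], call $p$ *ready* in an unfolded network $M$ if $M(p)=\bigoplus_{i\in I}q_i!\lambda_i;P_i$ and, for every $i\in I$, the thread $M(q_i)$ is an external choice with a summand $p?\lambda_i;P_i'$. If several summands match, take the first. Put

$$M^{p,i} := M[\,p\mapsto P_i{\downarrow},\ q_i\mapsto P_i'{\downarrow}\,].$$

We call $M\Rightarrow M^{p,i}$ a *step* involving $p$ and $q_i$. These two locations differ, because one holds an internal choice and the other an external choice. A step consists of a commitment, a communication and some unfoldings, and involves no third location.

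We build a tree whose edges are steps. Each node $v$ has a *label* $(M_v,k_v)$, consisting of an unfolded network and a counter in $\{0,\dots,n-1\}$, and yields a type $G_v$. The root has label $(N{\downarrow},0)$. A node $v$ with label $(M,k)$ is treated by the first clause that applies.

> 1. If no location is ready in $M$, then $v$ is a leaf and $G_v:=\mathsf{end}$.
> 2. If a proper ancestor of $v$ has the same label, then $v$ is a leaf and $G_v:=X_{M,k}$.
> 3. Otherwise, the *leader* $p$ is $k$ if location $k$ is ready, and the least ready location if not. For each branch $q_i!\lambda_i;P_i$ of $M(p)$, give $v$ a child $v_i$ with label $(M^{p,i},\,(k+1) \bmod n)$. Put
> $$G_v:=\mu X_{M,k}.\ \boxplus_{i\in I}\; p\to q_i{:}\lambda_i;G_{v_i}.$$

The tree is finite: it branches finitely, there are finitely many labels, and the inner nodes of a branch have distinct labels. The root thus yields a closed global type $G$ whose participants are locations of $N$.

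The *anchor* of a leaf is the leaf itself in Clause 1, and the ancestor with the same label in Clause 2. The steps from the anchor down to the leaf form the *loop* of that leaf.

**Example 1.** The customers and shops of the introduction are

$$N(0)=\mu X.1!a;X,\quad N(1)=\mu X.0?a;X,\quad N(2)=\mu X.3!b;X,\quad N(3)=\mu X.2?b;X.$$

Every step leads from $N{\downarrow}$ to itself, so only the counter changes. We obtain

$$\mu X_0.\,0\to1{:}a;\ \mu X_1.\,0\to1{:}a;\ \mu X_2.\,2\to3{:}b;\ \mu X_3.\,0\to1{:}a;\ X_0 .$$

Without the counter, the loop would close after one step and omit locations 2 and 3.

### C. Proof of completeness

Assume $N\models\mathcal L(\mathrm J)$.

**Claim 1.** *If the loop of a leaf $\ell$ does not involve location $r$, then $M_\ell(r)=\mathsf{end}$.*

*Proof.* Let the loop be $M_0\Rightarrow\dots\Rightarrow M_m$, with $M_0=M_m=M_\ell$ and $m\ge0$. Call a location *idle* if the loop does not involve it. An idle location holds the same thread in every $M_j$.

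Each idle $p$ fails to be ready in some $M_j$. If $m=0$, this holds by Clause 1. If $m>0$, the counter returns to its initial value, so it equals $p$ at the start of some step of the loop. Were $p$ ready there, it would lead that step.

So for each idle $p$ holding an internal choice we can select an index $j$ and a branch $q!\lambda$ such that $M_j(q)$ has no summand beginning with $p?\lambda$. Let $\pi$ run from $N$ to $M_0$, commit each such $p$ to its selected branch, and then repeat the loop forever. If $m=0$, it stops after the commitments. The commitments do not obstruct the loop, as they concern idle locations only.

We show that $\pi$ is just. By Fact 1 it suffices to consider a transition $t$ enabled after the commitments. Suppose $t$ involves only idle locations. These can no longer unfold or commit, so $t$ is a communication $p\to q{:}\lambda$ along the branch selected for $p$. But the idle receiver $q$ still holds $M_j(q)$, which has no matching summand. Hence $t$ involves a location that is not idle, and that location moves again in the next repetition of the loop.

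Only finitely many transitions of $\pi$ involve $r$, so $r$ reaches $\mathsf{end}$ by lock-freedom. After $M_0$ it performs at most a commitment, which does not produce $\mathsf{end}$. Thus $M_0(r)=\mathsf{end}$. ∎

The projection of $G$ on a name that is not a location is $\mathsf{end}$, which is guarded. From now on, fix a location $r$. Call a node $v$ *void* if $G_v$ is closed and $r\notin\mathrm{pt}(G_v)$. In particular, the leaves of Clause 1 are void. Projection on $r$ replaces the subtrees at the topmost void nodes by $\mathsf{end}$, and translates the remaining nodes one by one, keeping their binders.

**Claim 2.** *(a) If $v$ is void, then $M_v(r)=\mathsf{end}$. (b) If $M_v(r)=\mathsf{end}$, then $v$ or one of its ancestors is void.*

*Proof.* (a) Take any leaf $\ell$ of the subtree at $v$. No step from $v$ to $\ell$ involves $r$. Since $G_v$ is closed, these steps include the loop of $\ell$. By Claim 1, $M_v(r)=M_\ell(r)=\mathsf{end}$.

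(b) Let $u$ be the first node on the branch from the root to $v$ with $M_u(r)=\mathsf{end}$. Location $r$ holds $\mathsf{end}$ throughout the subtree at $u$, so $r\notin\mathrm{pt}(G_u)$. For the same reason, no label in that subtree is the label of a proper ancestor of $u$. Hence $G_u$ is closed. ∎

*Proof of Theorem 1.* Two requirements of Definition 3 remain.

*The projection $G{\upharpoonright}r$ is guarded.* An occurrence of a variable in $G{\upharpoonright}r$ comes from a leaf $\ell$ whose branch contains no void node. By Claim 2(b), $M_\ell(r)\neq\mathsf{end}$. By Claim 1, some step in the loop of $\ell$ involves $r$. That step projects to a prefix between the variable and its binder.

*The judgement $N(r)\vdash G{\upharpoonright}r$ holds.* Call $v$ *visible* if none of its proper ancestors is void. Then $G_v{\upharpoonright}r$ occurs at the corresponding position of the closed expression $G{\upharpoonright}r$. Let $Q_v$ be its closure there, and put

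$$\mathcal R:=\{\,P\vdash Q_v \;\mid\; v \text{ is visible and } P{\downarrow}=M_v(r)\,\}.$$

Taking $v$ to be the root shows that $\mathcal R$ contains $N(r)\vdash G{\upharpoonright}r$. We derive each member of $\mathcal R$ from members of $\mathcal R$, applying at least one rule.

By ($\mu$L) we may assume $P=M_v(r)$. A visible leaf of Clause 2 has the same network as its anchor and, by Fact 2, the same closure, so we may replace it by its anchor. If $v$ is void, Claim 2(a) shows that the judgement is $\mathsf{end}\vdash\mathsf{end}$, and (end) applies.

Otherwise $v$ is an inner node with leader $p$ and visible children $v_i$. Apply ($\mu$R) and use Fact 2.

- If $r=p$, then $Q_v$ unfolds to $\bigoplus_{i\in I}q_i!\lambda_i;Q_{v_i}$. Rule (out) leaves the premises $P_i\vdash Q_{v_i}$.
- If $r\ne p$, then $Q_v$ unfolds to a merge, and (merge) leaves one premise for each $i\in I$. For $q_i\neq r$ it is $M_v(r)\vdash Q_{v_i}$. For $q_i=r$ it is $M_v(r)\vdash p?\lambda_i;Q_{v_i}$, which (in) reduces to $P_i'\vdash Q_{v_i}$.

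All remaining premises belong to $\mathcal R$, because $M_{v_i}=M_v^{p,i}$. ∎

## IV. Race-freedom and soundness

The converse of Theorem 1 fails in general, but holds in the absence of races [1].

**Definition 4.** A network state has a *race* if it enables two communications that have the same receiver and differ in their sender or their target state. A network is *race-free* if no state reachable from it has a race.

**Theorem 2** (soundness [1]). *A race-free network that is guardedly well-typed satisfies $\mathcal L(\mathrm J)$.*

The proof in [1] rewrites the global type so that it follows a given path. The proof in our appendix keeps the type fixed and reorders the path. Justness and race-freedom force one of the communications at the head of the type to occur, and this communication can be moved to the front. Repeating the argument traces a walk through the type. By guardedness, that walk cannot neglect an unterminated location forever.

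## V. Related work

*a) The original proof.* Both theorems are due to van Glabbeek, Höfner and Horne [1]. From their completeness proof we keep the notion of readiness, the plan of building a type by executing the network, and the idea of making a loop just by committing idle senders to suitable branches. Claim 2(b) is a direct form of the closedness argument that ends their Claim 6. We use none of their lemmas. The two completeness proofs compare as follows.

| Task | In [1] | Here |
|---|---|---|
| Scheduling and termination | Histories, eligibility, complete histories; their Claim 2 | A counter; stop at the first repeated label |
| Excluding deadlock | An extra type constant; their Claims 3 and 4 | The case $m=0$ of Claim 1 |
| Absent locations have terminated | Successor pairs, loop suffixes and a just path; their Claim 5 | Claim 1 at an arbitrary leaf |
| Guardedness | A second just path and an ascent through binders; their Claim 6 | Claims 1 and 2(b) |
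| Typing | A closed variant of the algorithm, commutation of projection with substitution, and coinduction with two nested inductions | One coinduction |

*b) Synthesis by fair scheduling.* Pischke and Yoshida [3] infer a balanced global type from any safe and live typing context. They follow a round-robin schedule and turn repeated states into binders, so the use of rotating priority for synthesis is not new here. Their development includes a transition semantics for types and a coinductive relation that combines projection with subtyping. It also establishes trace preservation and principality, which we do not address. Each choice in their calculus has a single partner, so their theorem does not cover the races and the choices among several partners allowed in Theorem 1.

Earlier, Cruz-Filipe, Larsen and Montesi [4] extracted recursive choreographies from loops in an execution graph, marking procedure calls to prevent starvation.

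*c) Soundness.* Keskin, Yoshida and van Glabbeek [6] mechanise a liveness proof for synchronous session types with plain merging. The exchange of independent transitions in our appendix is a standard device from trace theory [7].

## VI. Conclusion

Completeness for lock-freedom under justness rests on one observation: if every location is offered a turn during a loop, then those taking no part in it have terminated. A counter that advances at every step ensures that each loop of the synthesised type offers these turns. What remains is to read the definitions of projection and typing on a finite tree. As Example 1 shows, the resulting types can contain needless repetition, and we make no claim that they are small.

## Appendix: Proof of soundness

Let $N$ be race-free and guardedly well-typed by an arbitrary global type $G$. All networks below are reachable from $N$.

A subterm $H$ of $G$ is *erased* for $r$ if it is, or lies within, a closed recursion in which $r$ does not participate. In that case put $[H]_r:=\mathsf{end}$. Otherwise let $[H]_r$ be the closure of $H{\upharpoonright}r$ in $G{\upharpoonright}r$. The two descriptions agree on outermost erased subterms. A network $M$ *fits* $H$ if $M(r)\vdash[H]_r$ for all locations $r$. Thus $N$ fits $G$.

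For a reachable thread $P$, a derivation of $P\vdash Q$, read from its conclusion, starts with finitely many uses of ($\mu$L), followed by the rule for the head of $Q$. This gives *inversion*:

- If $Q$ is a recursion, then $P$ is related to its unfolding.
- If $Q$ is a merge, then $P$ is related to each of its arguments.
- Otherwise $P{\downarrow}\vdash Q$ holds by (end), (in) or (out).

**Claim 3.** *If $M$ fits $\mu X.H$, then it fits $H$. If $M$ fits a variable, then it fits its binder.*

*Proof.* Fix $r$. In each statement the two subterms are either both erased for $r$ or both not erased. In the first, this is because $H$ is not a recursion. In the second, it is because a closed subterm contains the binders of its variables. If both are erased, both types are $\mathsf{end}$. Otherwise use Fact 2 and inversion. ∎

**Claim 4.** *Let $M$ fit $\boxplus_{i\in J}\,p\to q_i{:}\lambda_i;H_i$, and let $\pi$ be a just path from $M$. Then, for some $i\in J$, the path $\pi$ can be reordered into $\sigma\pi'$, preserving the moves of each location and their order, such that:*

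- *$\sigma$ is finite and involves exactly $p$ and $q_i$;*
- *$\pi'$ is a just path from a network that fits $H_i$.*

*Proof.* By inversion and justness, $p$ starts on $\pi$ by unfolding and committing to an output $\lceil q_i!\lambda_i\rceil;P$, with $i\in J$ and $P\vdash[H_i]_p$. Put $q:=q_i$. Likewise, $q$ starts by unfolding to an external choice with a summand $p?\lambda_i;P'$, where $P'\vdash[H_i]_q$.

Some communication on $\pi$ involves $p$ or $q$, for otherwise both would stop with $p\to q{:}\lambda_i$ enabled. Let $t$ be the first such communication. Its receiver is $q$. From the source state of $t$, let $p$ perform any $\tau$-transitions it still needs to reach the above commitment. In the resulting state $t$ is still possible, and so is the communication $p\to q{:}\lambda_i$ with continuations $P$ and $P'$. By race-freedom they have the same sender and target. So $t$ has sender $p$, and takes $p$ to $P$ and $q$ to $P'$.

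Let $\sigma$ consist of the $\tau$-transitions of $p$ and $q$ before $t$, followed by $t$. The other transitions before $t$ involve neither $p$ nor $q$, so $\sigma$ can be moved to the front. The remainder $\pi'$ shares a suffix with $\pi$ and is just by Fact 1.

The path $\pi'$ starts in $M[p\mapsto P,\,q\mapsto P']$. For $r\ne p,q$ we have $M(r)\vdash[H_i]_r$, either by inversion of the merge, or because the choice is erased for $r$ and both types are $\mathsf{end}$. Hence this network fits $H_i$. ∎

*Proof of Theorem 2.* Let $\pi$ be a just path from $N$ that involves $r$ only finitely often. We show that $r$ reaches $\mathsf{end}$.

Starting from $N$, $G$ and $\pi$, apply Claims 3 and 4 repeatedly. This gives a walk through the subterms of $G$ that moves from a recursion to its body, from a variable to its binder, and from a choice to a continuation. The walk is infinite or stops at $\mathsf{end}$. At each stage we have a network that fits the current subterm, and a just path from that network, consisting of what remains of $\pi$. Passing a communication that involves $r$ consumes at least one transition of $r$, so this happens only finitely often.

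Suppose the walk meets a subterm $H$ with $[H]_r=\mathsf{end}$. By inversion, the thread of $r$ at that stage unfolds to $\mathsf{end}$. By justness, $r$ reaches $\mathsf{end}$ on the remaining path, and hence on $\pi$.

Otherwise the walk is infinite and meets no subterm erased for $r$. Discard an initial segment, so that the rest passes no communication involving $r$ and visits each of its subterms infinitely often. Let $B$ be one of these subterms of least depth. The walk cannot return to $B$ from its parent, so it returns from a variable that $B$ binds.

A subterm can be entered from outside only through its parent. On its way from $B$ to that variable, the walk therefore passes every communication between the two in the syntax tree. None of them involves $r$. So the variable is unguarded in $G{\upharpoonright}r$, a contradiction. ∎
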